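\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cohook}{\operatorname{cohook}}
\newcommand{\kiss}{\operatorname{kiss}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\Image}{\operatorname{Im}}
\newcommand{\rad}{\operatorname{rad}}

\title{On the Kiss Basis for Gentle Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Br\"ustle, Douville, Mousavand, Thomas and Y\i ld\i r\i m showed that kisses in the fringed quiver index a basis of $\Hom(X,\tau Y)$ when $X$ and $Y$ are string modules over a gentle algebra. We give a short proof which starts from the definition of $\tau$ and uses no theorem about string algebras. The description of support $\tau$-tilting modules by non-kissing collections follows. We also obtain the known basis of $\Ext^1(Y,X)$ by a direct calculation.
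\end{abstract}
\maketitle

\section{Introduction}

Let $X$ and $Y$ be string modules over a gentle algebra $A$. The main theorem of \cite{BDMTY} (Theorem 4.3 there) gives a combinatorial basis of $\Hom(X,\tau_AY)$. One enlarges $A$ to its fringed algebra $\hat A$ and prolongs the two strings to strings $\cohook(X)$ and $\cohook(Y)$ for $\hat A$. The kisses from the first of these to the second then give a basis both of $\Hom(X,\tau_AY)$ and of $\Hom(X,\tau_{\hat A}Y)$. (All these terms are defined below.) Our purpose is to give a simpler proof, for every gentle algebra over every field.

The argument of \cite{BDMTY} rests on two substantial theorems. One is Butler and Ringel's rule for $\tau$ \cite{BR}, which comes from their determination of the almost split sequences of a string algebra. The other is Crawley-Boevey's basis of graph maps \cite{CB}. The rule for $\tau$ is applied to both algebras, and the outcomes are compared by cases, according to whether a cohook is added or a hook is removed.

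We need neither theorem, and these cases do not arise. The reason is that a morphism into $\cohook(Y)$ is subject to just one equation for each edge of that string. In Section \ref{fringed} we read these equations for an arbitrary source, and recognize in them the definition of $\tau Y$, over $A$ and $\hat A$ at once. In Section \ref{kisses} we read them for the source $X$, and find that their solutions are the kisses. The whole proof consists of Lemma \ref{edges} and Propositions \ref{tau} and \ref{maps}.

Two further results of \cite{BDMTY} are then quickly recovered. Section \ref{nonkissing} deduces the bijection between support $\tau$-tilting modules and maximal non-kissing collections \cite[Theorem 5.1]{BDMTY}. Only there do we quote the classification of indecomposable modules. Section \ref{ext} proves that the short exact sequences of Schr\"oer \cite{S} form a basis of $\Ext^1(Y,X)$. This was shown in \cite[Theorem 8.5]{BDMTY} through Auslander--Reiten duality and a study of maps factoring through injectives, and in \cite{CPS} through mapping cones in the derived category. We use only cocycles.

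The statements we prove are thus known, and several of our tools have precedents. Kisses come from McConville \cite{McC}. The fringed algebra and the non-kissing theorem were found independently in \cite{PPP}, which also relies on \cite{BR} and \cite{CB}. What we call the sides of a vertex are the sign functions of \cite{BR}, or the polarization in Gei\ss's extension of kisses to skewed-gentle algebras \cite{G}. The zigzag presentation of a string module is classical, see \cite{WW}, and is used in \cite{EJR} to characterize $\tau$-rigidity over string algebras. Grouping matrix entries along common substrings is the idea behind graph maps \cite{CB,K,G}, and a related graph is used in \cite{C} to compute extensions of generic modules.

\section{Preliminaries and Background}

\subsection*{Notations and Conventions}
We work over any field $k$ and put $D=\Hom_k(-,k)$. Modules are finite-dimensional left modules, and paths are composed from right to left. An arrow $\alpha$ runs from $s(\alpha)$ to $e(\alpha)$. For a vertex $v$ we write $M_v=e_vM$.

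\subsection*{Gentle algebras and strings}
We fix a \emph{gentle} algebra $A=kQ/I$. Thus $A$ is finite-dimensional, $I$ is generated by paths of length two, and at each vertex the incoming arrows can be given distinct names among $\alpha_1,\alpha_2$, and the outgoing arrows distinct names among $\beta_1,\beta_2$, so that
\begin{equation}\label{gentle}
\beta_j\alpha_i \text{ is a relation if and only if } i=j.
\end{equation}
A loop counts once as incoming and once as outgoing.

We identify a \emph{string} with its diagram. This is a nonempty finite row of \emph{positions}, each lying over a vertex, in which neighbours are joined by an \emph{edge} $i\xrightarrow{\alpha}j$ pointing left or right. The label $\alpha$ is an arrow from the vertex of $i$ to the vertex of $j$. Two edges at a position may not form a relation, and they have different labels if both enter it or both leave it. A string is identified with its mirror image.

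The \emph{string module}, denoted by the same letter, has the positions as a basis. We have $\alpha i=j$ if there is an edge $i\xrightarrow{\alpha}j$, and $\alpha i=0$ otherwise. If a position $i$ lies over $v$, we write $M_i$ for $M_v$ and $e_i$ for $e_v$.

\subsection*{The Auslander--Reiten translation}
Let $B$ be a finite-dimensional algebra. A map $\pi\colon P_1\to P_0$ of projectives is a minimal presentation of $Y$ if $\Coker\pi\simeq Y$, $\Image\pi\subseteq\rad P_0$ and $\Ker\pi\subseteq\rad P_1$. By definition $\tau_BY=\Ker\nu\pi$, where $\nu=D\Hom_B(-,B)$. Since $\Hom_B(M,\nu P)\simeq D\Hom_B(P,M)$ for $P$ projective, we have, naturally in $M$,
\begin{equation}\label{deftau}
\Hom_B(M,\tau_BY)\simeq D\Coker\Hom_B(\pi,M).
\end{equation}

\section{Fringed Algebras}\label{fringed}

At each vertex of $Q$, supply whichever of $\alpha_1,\alpha_2,\beta_1,\beta_2$ are missing, joining each new arrow to a new \emph{fringe vertex} of its own. Impose the relations \eqref{gentle}. This gives the \emph{fringed algebra} $\hat A=k\hat Q/\hat I$. It is finite-dimensional, because a new arrow can only be the first or last arrow of a path. The $A$-modules are the $\hat A$-modules which vanish at the fringe vertices.

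Call the pairs $(\alpha_1,\beta_1)$ and $(\alpha_2,\beta_2)$ the two \emph{sides} of a vertex of $Q$. At a position over this vertex, an edge \emph{occupies} the side $(\alpha,\beta)$ if it enters with label $\alpha$ or leaves with label $\beta$. The condition for being a string in $\hat Q$ becomes:
\begin{equation}\label{sides}
\text{two edges can meet only over $Q_0$, and there they occupy different sides.}
\end{equation}
A string in $Q$, even one of length zero, therefore has exactly two unoccupied sides. We call them its \emph{ends}.

\begin{definition}
To \emph{attach an arm} at an unoccupied side is to add the entering edge of that side, then to do the same at the unoccupied side of the new position, and so on until a fringe vertex is reached. This stops, since the added edges form a nonzero path in $\hat A$.

Let $Y$ be a string in $Q$. At each end add the leaving edge of that side, called a \emph{shoulder}. At the tip of each shoulder attach an arm, unless the tip lies over a fringe vertex. The result is $\cohook(Y)$. For $v\in Q_0$, the string $I_v$ is a single position over $v$ with an arm on each side. The strings $\cohook(Y)$ and $I_v$ are the \emph{long strings}.
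\end{definition}

In general, the equations for a morphism to or from a string come from the edges which are absent as well as from those which are present. The next lemma disposes of the absent ones.

\begin{lemma}\label{edges}
The following identifications are natural in the $\hat A$-module $M$.
\begin{enumerate}
\item If $W$ is a long string, then $\Hom(M,W)$ is the space of families $\varphi_i\in DM_i$, indexed by the positions of $W$, with $\varphi_i=\varphi_j\alpha$ for each edge $i\xrightarrow{\alpha}j$.
\item If $Y$ is a string in $Q$, then $\Hom(Y,M)$ is the space of families $m_i\in M_i$, indexed by the positions of $Y$, with $\beta m_i=m_j$ for each edge $i\xrightarrow{\beta}j$ of $Y$, and $\beta m_i=0$ for each of the two shoulders $i\xrightarrow{\beta}j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let the $\varphi_i$ be the coordinates of a linear map $M\to W$ which respects vertices. It is a morphism if and only if the stated equations hold and, in addition, $\varphi_j\alpha=0$ whenever $\alpha$ ends at the vertex of $j$ but labels no edge entering $j$. Such a $j$ is not over a fringe vertex, which meets only one arrow. So both sides of $j$ are occupied, and the side $(\alpha,\beta)$ must be occupied by an edge $j\xrightarrow{\beta}l$. Hence $\varphi_j\alpha=\varphi_l\beta\alpha=0$ is automatic.

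(2) Let $m_i$ be the image of $i$. Besides the equations for the edges, we need $\beta m_i=0$ whenever $\beta$ starts at the vertex of $i$ but labels no edge leaving $i$. Either the side $(\alpha,\beta)$ of $i$ is an end, and $\beta$ labels its shoulder, or it is occupied by an edge $h\xrightarrow{\alpha}i$, and $\beta m_i=\beta\alpha m_h=0$ is automatic.
\end{proof}

\begin{proposition}\label{tau}
Let $Y$ be a string in $Q$ and $W=\cohook(Y)$. Then $\tau_{\hat A}Y\simeq W$, and $\tau_AY$ is isomorphic to the largest submodule of $W$ which is an $A$-module.
\end{proposition}

\begin{proof}
Together with its shoulders, $Y$ is a zigzag
\[
d_0\xleftarrow{\ p_1\ }c_1\xrightarrow{\ q_1\ }d_1\xleftarrow{\ p_2\ }\cdots\xleftarrow{\ p_r\ }c_r\xrightarrow{\ q_r\ }d_r\qquad(r\geq1),
\]
where $p_t$ and $q_t$ are nonzero paths of $\hat A$ of positive length, with different first arrows. The arms of $W$ are directed towards $d_0$ and $d_r$. Let $B$ be $A$ or $\hat A$, with the convention that fringe idempotents are zero in $A$. Define
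\[
\pi\colon\bigoplus_{t=0}^rBe_{d_t}\longrightarrow\bigoplus_{t=1}^rBe_{c_t},\qquad
(b_t)_t\longmapsto(b_tq_t-b_{t-1}p_t)_t .
\]
For a $B$-module $M$, the map $\Hom_B(\pi,M)$ is
\[
\partial\colon\bigoplus_{t=1}^rM_{c_t}\longrightarrow\bigoplus_{t=0}^rM_{d_t},\qquad
(m_{c_t})_t\longmapsto(q_tm_{c_t}-p_{t+1}m_{c_{t+1}})_t ,
\]
where the terms in $q_0$ and $p_{r+1}$ are omitted.

A family in Lemma \ref{edges}(2) is determined by the $m_{c_t}$. The only conditions on these are that their images agree at $d_1,\dots,d_{r-1}$ and vanish at $d_0$ and $d_r$. A family in Lemma \ref{edges}(1) is determined by the $\varphi_{d_t}$. The only conditions on these are $\varphi_{d_t}q_t=\varphi_{d_{t-1}}p_t$, which say that $(\varphi_{d_t})_t$ vanishes on $\Image\partial$. So, naturally in $M$,
\begin{equation}\label{both}
\Hom(Y,M)\simeq\Ker\partial,\qquad \Hom(M,W)\simeq D\Coker\partial .
\end{equation}

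By Yoneda's lemma, the first isomorphism gives $Y\simeq\Coker\pi$. We check that $\pi$ is minimal. Its image is clearly in the radical. Suppose $\pi((b_t)_t)=0$. As $Bp_t$ and $Bq_t$ are spanned by disjoint sets of paths, we get $b_tq_t=b_{t-1}p_t=0$ for $1\le t\le r$. Thus each $b_t$ annihilates a path of the zigzag ending at $d_t$. That path is nonzero in $B$ unless $Be_{d_t}=0$, so $b_t$ has no constant term and lies in the radical.

Now \eqref{deftau} and \eqref{both} give $\Hom(M,\tau_BY)\simeq\Hom(M,W)$ for $B$-modules $M$. Every map $M\to W$ lands in the largest submodule of $W$ which is a $B$-module. By Yoneda's lemma, that submodule is $\tau_BY$.
\end{proof}

From now on we identify $\tau_AY\subseteq\tau_{\hat A}Y=\cohook(Y)$ in this way. Any submodule of $\cohook(Y)$ isomorphic to $\tau_AY$ is contained in ours, hence equal to it. In particular ours is the submodule used in \cite{BDMTY}.

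\begin{example}
Let $Q$ be $2\to1$, and write $\circ$ for fringe vertices. The simple modules give
\[
\cohook(S_2)=(\circ\leftarrow2\to1\leftarrow\circ),\qquad \cohook(S_1)=(\circ\leftarrow1\to\circ).
\]
The largest submodules vanishing on the fringe are $\tau_AS_2=S_1$ and $\tau_AS_1=0$.
\end{example}

\section{Kisses}\label{kisses}

A \emph{common substring} of two strings consists of an interval in each, with an identification of the two intervals as labelled oriented graphs. An \emph{overlap} is a common substring which cannot be enlarged.

Two positions over the same vertex of $Q$, one in each string, are identified in exactly one overlap. Indeed, by \eqref{sides} there is just one way to line up the strings at these positions so that equal sides face the same way. One then extends in both directions for as long as the edges agree.

\begin{definition}
A \emph{kiss} from a string $U$ to a string $W$ is a common substring $Z$ which has two adjacent edges in $U$, both pointing away from $Z$, and two adjacent edges in $W$, both pointing towards $Z$:
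\[
U=(\cdots\leftarrow Z\to\cdots),\qquad W=(\cdots\to Z\leftarrow\cdots).
\]
The number of such kisses is $\kiss(U,W)$.
\end{definition}

For a common substring $Z$ of $X$ and $W$, let $f_Z\colon X\to W$ be the linear map which sends each position of $Z$ to its partner, and all other positions to zero.

\begin{proposition}\label{maps}
Let $X$ be a string in $Q$ and $W$ a long string. Each kiss $Z$ from $\cohook(X)$ to $W$ lies inside $X$, and the corresponding maps $f_Z$ form a basis of $\Hom_{\hat A}(X,W)$.
\end{proposition}

\begin{proof}
By Lemma \ref{edges}(1), a morphism is a collection of scalars $\varphi_i(x)$, for positions $x$ of $X$ and $i$ of $W$ over the same vertex, such that
\[
\varphi_i(x)=\varphi_j(\alpha x)\qquad\text{for each edge } i\xrightarrow{\alpha}j \text{ of } W.
\]
The equations with $\alpha x\neq0$ say that the scalar is constant along each overlap. Those with $\alpha x=0$ say that this constant is zero if an adjacent edge of $W$ points away from the overlap. Every overlap has two adjacent edges in $W$, since $W$ begins and finishes on the fringe. So a basis is given by the $f_Z$ for those overlaps $Z$ which $W$ enters at both ends. It remains to see that these are the kisses.

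Let $Z$ be such an overlap and $(\alpha,\beta)$ one of its ends. Since $W$ enters along $\alpha$, maximality forbids $X$ to do so. Thus $X$ either leaves along $\beta$ or stops, and in both cases $\cohook(X)$ leaves along $\beta$. Hence $Z$ is a kiss.

Conversely, let $Z$ be a kiss. In $\cohook(X)$, the edge just left of $Z$ points left, so it is not on the left arm. Likewise the edge just right of $Z$ is not on the right arm. Hence $Z$ lies inside $X$. It is an overlap, since at each end $W$ enters and $X$ does not.
\end{proof}

\begin{theorem}[{\cite[Theorem 4.3]{BDMTY}}]\label{main}
For strings $X$ and $Y$ in $Q$, the maps $f_Z$, with $Z$ a kiss from $\cohook(X)$ to $\cohook(Y)$, form a basis of $\Hom_{\hat A}(X,\tau_{\hat A}Y)$. They take values in $\tau_AY$, and also form a basis of $\Hom_A(X,\tau_AY)$. In particular, the two spaces coincide and have dimension $\kiss(\cohook(X),\cohook(Y))$.
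\end{theorem}

\begin{proof}
Apply Proposition \ref{maps} to $W=\cohook(Y)$. By Proposition \ref{tau}, $W$ is $\tau_{\hat A}Y$, and the image of any morphism $X\to W$, being an $A$-module, lies in $\tau_AY$.
\end{proof}

\section{Maximal non-kissing collections}\label{nonkissing}

A \emph{compatible collection} is a set of indecomposable $A$-modules (up to isomorphism) and symbols $P_v[1]$, $v\in Q_0$, such that $\Hom(M,\tau_AN)=0$ and $M_v=0$ for all its members $M$, $N$ and $P_v[1]$. Here $M=N$ is allowed. Summing the modules in a collection identifies the maximal compatible collections with the basic support $\tau$-tilting modules \cite{AIR}. A set of long strings is \emph{non-kissing} if $\kiss(U,W)=0$ for all its members $U$ and $W$, equal or not.

In this section we use the classification in \cite{BR}: distinct strings give non-isomorphic indecomposable modules, and every other indecomposable is a band module $M$, which satisfies $\tau_AM\simeq M$. So the modules in a compatible collection are strings.

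\begin{theorem}[\cite{BDMTY,PPP}]
The assignment $X\mapsto\cohook(X)$, $P_v[1]\mapsto I_v$ takes the maximal compatible collections bijectively to the maximal non-kissing collections of long strings.
\end{theorem}

\begin{proof}
We recover $X$ from $\cohook(X)$ as the part between the first edge pointing left and the last edge pointing right. In $I_v$ no edge pointing left precedes one pointing right, and the unique sink lies over $v$. So the assignment is a bijection from strings and symbols to long strings, and there is no kiss from $I_v$ to any string.

By Lemma \ref{edges}(1), $\Hom(X,I_v)\simeq DX_v$. Proposition \ref{maps} and Theorem \ref{main} now give
\begin{align*}
\kiss(\cohook(X),I_v)&=\dim X_v,\\
\kiss(\cohook(X),\cohook(Y))&=\dim\Hom(X,\tau_AY).
\end{align*}
Hence a collection is compatible exactly when its image is non-kissing.
\end{proof}

\section{Extension groups of strings}\label{ext}

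Let $X$ and $Y$ be strings in $Q$. Sides and overlaps also suffice to compute $\Ext^1_A(Y,X)$. We first recall the two kinds of extension considered in \cite{S}.

If adding an edge $y\xrightarrow{\alpha}x$, from a position of $Y$ to a position of $X$, produces a string $E$, we obtain a \emph{connecting extension} $0\to X\to E\to Y\to0$.

Next let $Z$ be an overlap of $X$ and $Y$. Call an end of $Z$ \emph{open} if $Y$ enters there or $X$ leaves there, and call $Z$ \emph{two-sided} if both ends are open. By maximality, $X$ and $Y$ cannot both enter, or both leave, at the same end. So two-sided means that $Z$ is a quotient of $X$ and a submodule of $Y$, and that at neither end do both strings stop. These are the two-sided graph maps of \cite{S,BDMTY}.

For such a $Z$, write $X=X''ZX'$ and $Y=Y''ZY'$, with $X''$ and $Y''$ at the same end of $Z$. By \eqref{sides}, $X''ZY'$ and $Y''ZX'$ are strings. We obtain the \emph{two-sided extension}
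\begin{equation}\label{twosided}
0\longrightarrow X\xrightarrow{\binom{\iota_1}{\iota_2}}X''ZY'\oplus Y''ZX'\xrightarrow{(\rho_1,\,-\rho_2)}Y\longrightarrow0 ,
\end{equation}
where each of the four maps is the identity on the pieces shared by its source and target, and zero elsewhere.

\begin{theorem}[\cite{BDMTY,CPS}]
The connecting and two-sided extensions form a basis of $\Ext^1_A(Y,X)$.
\end{theorem}

\begin{proof}
A \emph{link} is a triple $(y,\alpha,x)$ with $\alpha\in Q_1$, $y$ a position of $Y$ over $s(\alpha)$, and $x$ a position of $X$ over $e(\alpha)$. Write $\alpha^{-1}x$ for the position, if any, which $\alpha$ sends to $x$. Terms involving a nonexistent position are read as zero.

An extension of $Y$ by $X$, with a linear section $\sigma$ respecting vertices, amounts to a function $c$ on links, given by $\alpha\sigma(y)-\sigma(\alpha y)=\sum_xc(y,\alpha,x)\,x$. The relations of $A$ hold in the middle term exactly when
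\begin{equation}\label{cocycle}
c(\alpha y,\beta,x)+c(y,\alpha,\beta^{-1}x)=0
\end{equation}
for all relations $\beta\alpha$ and all $y$ over $s(\alpha)$ and $x$ over $e(\beta)$. Adding $\sum_xh(y,x)\,x$ to $\sigma(y)$ changes $c$ by
\[
\delta h(y,\alpha,x)=h(y,\alpha^{-1}x)-h(\alpha y,x).
\]
Thus $\Ext^1_A(Y,X)$ is the space of solutions of \eqref{cocycle} modulo the functions $\delta h$.

Sort the links according to which of the pairs $(y,\alpha^{-1}x)$ and $(\alpha y,x)$ exist. If both do, the link is an edge of an overlap. If only the first does, it records that $X$ leaves an overlap along $\alpha$. If only the second does, it records that $Y$ enters an overlap along $\alpha$. If neither does, call the link \emph{isolated}.

The equations \eqref{cocycle} with two terms correspond to the ends $(\alpha,\beta)$ at which $Y$ enters and $X$ leaves, and say that the two links there have opposite values. In an equation with one term, the link is isolated, since $\beta\alpha$ annihilates $X$ and $Y$. These equations kill exactly those isolated links which, added as an edge, would create a relation. The other isolated links are those which join $Y$ and $X$ into a string. Hence $\Ext^1_A(Y,X)$ is a direct sum, with one copy of $k$ spanned by each connecting extension, and one summand for each overlap.

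Fix an overlap $Z$ with $n\le 2$ open ends. On $Z$, a solution has one free coordinate for each edge and one for each open end. Up to sign, $\delta h$ is the difference of consecutive values of $h$ on an edge, and the outermost value of $h$ at an open end. We can therefore make $c$ zero on all edges, after which only constant $h$ remain available. So the summand for $Z$ is $k^n/k(\pm1,\dots,\pm1)$. It vanishes unless $n=2$. If $n=2$, it is one-dimensional, and is spanned by any nonzero solution supported at one end.

The extension \eqref{twosided} gives such a solution. Let $\sigma$ send the positions of $ZY'$ to their copies in the first summand, and those of $Y''$ to the negatives of their copies in the second. Then $c$ is $1$ on the link where $X$ leaves $Z$ for $X''$, it is $-1$ on the link where $Y$ enters $Z$ from $Y''$, and it is zero elsewhere. At least one of these two links exists, because that end is open.
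\end{proof}

\end{document}
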